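\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}_2}
\newcommand{\B}{\mathring{B}^0_{\infty,1}}

\numberwithin{equation}{section}

\begin{document}
\title[Damped 2D Boussinesq equations: a short proof]
{A short construction of small global solutions to the damped 2D
Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adhikari, Cao, Wu and Xu showed that the two-dimensional Boussinesq equations
with damping have a unique global solution when the data are square integrable
and small in the homogeneous Besov space $\mathring{B}^1_{\infty,1}$. We give a
short, self-contained proof of their theorem. The advection terms and the
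pressure are controlled by one commutator bound, which follows from Taylor's
formula without paraproducts. The solution is then the limit of a linear
iteration that contracts in $L^2$ on the whole time axis.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the damped two-dimensional
(2D) Boussinesq system
\begin{equation} \label{db}
\begin{cases}
\p_t u + u\cdot\na u + \nu u = -\na p + \theta \ee,\\
\p_t \theta + u\cdot\na \theta + \lambda \theta =0,\\
\na \cdot u =0,\\
(u,\theta)|_{t=0} =(u_0,\theta_0),
\end{cases}
\end{equation}
posed for $x\in\R^2$ and $t>0$. The unknowns are the velocity $u$, the
temperature $\theta$ and the pressure $p$. The damping rates $\nu$ and $\lambda$
are positive, and $\ee=(0,1)$.

\vskip .1in
The system describes a fluid driven by buoyancy. Its main difficulty is a
feedback loop: $\na u$ stretches $\na\theta$, and $\na\theta$ generates
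vorticity. Damping does not smooth the solution, but it can dominate this loop
when the gradients are small. Adhikari, Cao, Wu and Xu \cite{ACWX} made this
precise at essentially Lipschitz regularity. Wu, Xu and Ye \cite{WXY} went on to
treat several damped fluid models with small data in all dimensions $n\ge2$, and
special classes of large data were found by Wan \cite{Wan} and by Li, Wu and Zhu
\cite{LWZ}. Our purpose is to give a simple proof of the main theorem of
\cite{ACWX}, which reads as follows.

\begin{thm} \label{main}
There is a constant $C_0>0$ such that the following holds for all
$\nu,\lambda>0$. Let $(u_0,\theta_0)\in L^2(\R^2)$, with $\na\cdot u_0=0$, satisfy
\begin{equation}\label{small}
\begin{aligned}
\|\na u_0\|_{\B} &< A_0 \equiv \min\left\{\frac\nu{2C_0}, \frac\lambda{C_0}\right\},\\
\|\na \theta_0\|_{\B} &< B_0\equiv \frac{\nu}{2C_0} \|\na u_0\|_{\B}.
\end{aligned}
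\end{equation}
Then \eqref{db} has exactly one global solution in the class
\begin{equation}\label{class}
(u, \theta)\in L^\infty([0,\infty); L^2), \qquad
\na u, \na \theta \in L^\infty([0,\infty); \B).
\end{equation}
This solution obeys
\begin{equation}\label{bounds}
\begin{aligned}
\sup_{t\ge 0}\|\na u(t)\|_{\B} &\le \|\na u_0\|_{\B} < A_0,\\
\sup_{t\ge 0}\|\na \theta(t)\|_{\B} &\le \|\na \theta_0\|_{\B} < B_0.
\end{aligned}
\end{equation}
\end{thm}

Solutions are understood in the sense of distributions, with no condition on the
pressure.

\vskip .1in
The proof in \cite{ACWX} splits the nonlinearity of the temperature equation into
eight paraproduct terms and treats the velocity and the pressure in the same way.
It continues with a sharp Fourier truncation, a continuity argument, and a second
paraproduct computation, in a negative Sobolev space, to pass to the limit. One
could instead adapt the theory of the Euler equations in $B^1_{\infty,1}$
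(\cite{PP}, \cite[Chapter 7]{BCD}, \cite{GLY}). That theory rests on separate
transport and pressure estimates, again proved by paraproducts; see \cite{ZY} for
a recent treatment of the former.

\vskip .1in
We simplify both the estimate and the construction. For the estimate, we keep the
Leray projection inside the dyadic block, so that no pressure term appears. The
commutator of this block with $v\cdot\na$ is the integral of a product of two
increments against a kernel with vanishing moments. It would be zero if the
increments were linear functions, and Taylor's formula bounds the error. For the
construction, we freeze the advecting velocity. The resulting linear system
preserves the bounds \eqref{bounds} for all time, and one $L^2$ inequality gives
both convergence of the iteration and uniqueness. No nonlinear local theory,
blow-up criterion or continuity argument is needed. From Littlewood--Paley theory
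we use only the definition of the norm and Bernstein's inequalities.

\vskip .1in
Several ingredients are borrowed. The choice of norm comes from \cite{ACWX}, and
\eqref{ith}--\eqref{iu} below are a linear version of the differential
inequalities found there. Writing a commutator in terms of products of increments
goes back to Constantin, E and Titi \cite{CET}, and formulas of this kind for the
pressure were used by Isett \cite{Is} and Constantin \cite{Co}. Measuring Besov
regularity by local polynomial approximation is classical (see, e.g., \cite{Do}).
So is the strategy of bounding iterates in a strong norm and contracting in a weak
one \cite{Ka,Ma}. The inequality in Proposition \ref{comm} amounts to the known
commutator and pressure estimates \cite[Chapters 2 and 7]{BCD}. Our contribution
is its direct proof and the resulting short route to Theorem \ref{main}.

\vskip .1in
Section \ref{proof} contains the proof. Appendix \ref{spaces} defines the norm
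and verifies the few properties of it that we use.

\vskip .3in
\section{Proof of Theorem \ref{main}} \label{proof}

We first establish the commutator bound and solve a linear system with smooth
coefficients. The theorem then follows in five short steps. Throughout, we
abbreviate
$$
[f] = \|\na f\|_{\B} = \sum_{j\in\mathbb{Z}} \|\na\Delta_j f\|_{L^\infty},
\qquad H^\infty=\bigcap_{m\ge0} H^m(\R^2).
$$
We write $\PP$ for the Leray projection and $\QQ=I-\PP$ for the orthogonal
projection of $L^2$ onto gradients. Constants denoted by $C$ depend only on the
dyadic partition of unity.

\begin{prop}\label{comm}
Let $T_j=\na\Delta_j$ or $T_j=\na\Delta_j\PP$. If $v,f\in H^\infty$ and
$\na\cdot v=0$, then
$$
\sum_{j\in\mathbb{Z}} \|v\cdot\na T_j f - T_j(v\cdot\na f)\|_{L^\infty}
\le C\,[v]\,[f].
$$
\end{prop}

\begin{proof}
Arguing entry by entry, we may assume that $f$ is scalar and that $T_j$ is
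convolution with $K_j(y)=2^{3j}K(2^jy)$, where
$\widehat K\in C_c^\infty(\R^2\setminus\{0\})$. Thus $K_j$ and $\na K_j$ are
Schwartz functions all of whose moments vanish.

Fix $j$ and $x$, and let $R_j(x)$ be the value of the commutator at $x$. For
$g\in\{v,f\}$, put $\delta_g(y)=g(x-y)-g(x)$. Since $\na_y\cdot\delta_v=0$, an
integration by parts gives
\begin{equation}\label{incr}
R_j(x) = \int K_j\,\delta_v\cdot\na_y\delta_f\,dy
= -\int \na K_j\cdot\delta_v\,\delta_f\,dy.
\end{equation}
We compare $\delta_g$ with the linear function
$$
\ell_g(y) = -\sum_{k\le j} y\cdot\na\Delta_k g(x).
$$
Both $|\delta_g(y)|$ and $|\ell_g(y)|$ are at most $[g]\,|y|$. Expand
$g=\sum_k\Delta_k g$ and apply Taylor's formula to the blocks with $k\le j$. By
Bernstein's inequalities \eqref{bern},
\begin{equation}\label{taylor}
\begin{aligned}
|\delta_g(y)-\ell_g(y)|
&\le |y|^2\sum_{k\le j}\|\na^2\Delta_k g\|_{L^\infty}
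 + 2\sum_{k>j}\|\Delta_k g\|_{L^\infty}\\
&\le C\,2^{-j}\,(1+|2^jy|^2)\,c_j(g),
\end{aligned}
\end{equation}
where
$$
c_j(g)=\sum_{k\in\mathbb{Z}} 2^{-|j-k|}\|\na\Delta_k g\|_{L^\infty},
\qquad \sum_{j\in\mathbb{Z}} c_j(g)=3\,[g].
$$
Now write
$$
\delta_v\,\delta_f
= \ell_v\,\ell_f + (\delta_v-\ell_v)\,\delta_f + \ell_v\,(\delta_f-\ell_f).
$$
The first term is a polynomial in $y$ and contributes nothing to \eqref{incr}.
For the other two we use \eqref{taylor} and substitute $z=2^jy$, which yields
$$
|R_j(x)| \le C\,\big(c_j(v)\,[f]+[v]\,c_j(f)\big)
\int |\na K(z)|\,|z|\,(1+|z|^2)\,dz.
$$
It remains to take the supremum in $x$ and sum in $j$.
\end{proof}

\vskip .1in
Given a divergence-free field $v$, called the drift, consider the linear system
\begin{equation}\label{lin}
\begin{cases}
\p_t u + \PP(v\cdot\na u) + \nu u = \PP(\theta\ee), \qquad \na\cdot u=0,\\
\p_t \theta + v\cdot\na\theta + \lambda\theta = 0.
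\end{cases}
\end{equation}
The next lemma is standard and purely qualitative.

\begin{lemma}\label{solve}
Let $v\in C([0,\infty);H^\infty)$ be divergence-free. For all data
$(u(0),\theta(0))\in H^\infty$ with $\na\cdot u(0)=0$, the system \eqref{lin} has
a solution in $C^1([0,\infty);H^\infty)$.
\end{lemma}

\begin{proof}
The flow $X_t$ of $v$ preserves area, and the spatial derivatives of $X_t^{\pm1}$
of each positive order are bounded on bounded time intervals. Hence the operators
$G(t,s)g=g\circ X_s\circ X_t^{-1}$ on $H^m$ are locally bounded and strongly
continuous in $(t,s)$, for every integer $m\ge0$. Set
$\theta(t)=e^{-\lambda t}G(t,0)\theta(0)$ and consider the equation
$$
u(t)=e^{-\nu t}G(t,0)u(0)
+\int_0^t e^{-\nu(t-s)}G(t,s)\big(\QQ(u\cdot\na v)+\PP(\theta\ee)\big)(s)\,ds.
$$
No derivative falls on $u$, so this is a linear Volterra equation in $H^m$ with a
locally bounded kernel. It therefore has a unique solution in
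$C([0,\infty);H^m)$ for every $m$, and
\begin{equation}\label{aux}
(\p_t+v\cdot\na+\nu)\,u=\QQ(u\cdot\na v)+\PP(\theta\ee).
\end{equation}
Taking the divergence and using the identity
$$
\na\cdot(v\cdot\na u-u\cdot\na v)=v\cdot\na(\na\cdot u),
$$
we find $(\p_t+v\cdot\na+\nu)(\na\cdot u)=0$, whence $\na\cdot u=0$. The same
identity now gives $\QQ(u\cdot\na v)=\QQ(v\cdot\na u)$, which turns \eqref{aux}
into the first equation of \eqref{lin}.
\end{proof}

\vskip .1in
\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be the larger of the constants in Proposition \ref{comm} and
Lemma \ref{facts}(2). Put $a=[u_0]$ and $b=[\theta_0]$. By \eqref{small},
\begin{equation}\label{ab}
C_0\,a\le\min\{\nu/2,\,\lambda\}, \qquad C_0\,b\le \nu a/2.
\end{equation}
We write $U=(u,\theta)$ for the pair of unknowns and $U_0=(u_0,\theta_0)$.

\vskip .1in
{\bf Step 1. The iteration}. For $n\ge1$, choose a nonnegative
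$\rho_n\in C_c^\infty(\R^2)$ of integral one with
$\|\rho_n*U_0-U_0\|_{L^2}\le2^{-n}$. Start from $U^0=0$. Given $U^{n-1}$, let
$U^n=(u^n,\theta^n)$ be the solution of \eqref{lin} with drift $u^{n-1}$ and data
$\rho_n*U_0$ provided by Lemma \ref{solve}.

\vskip .1in
{\bf Step 2. Bounds preserved by the iteration}. The $L^2$ energy identities for
\eqref{lin} give
\begin{equation}\label{energy}
\|\theta^n(t)\|_{L^2}\le\|\theta_0\|_{L^2}, \qquad
\|u^n(t)\|_{L^2}\le\|u_0\|_{L^2}+\nu^{-1}\|\theta_0\|_{L^2}.
\end{equation}
We show by induction that
\begin{equation}\label{inv}
[u^n(t)]\le a, \qquad [\theta^n(t)]\le b \qquad\mbox{for all } t\ge0.
\end{equation}
This is clear for $n=0$. Let $n\ge1$, and write $v=u^{n-1}$ and
$(u,\theta)=U^n$, so that $[v(t)]\le a$. By Lemma \ref{facts}, $[u(t)]$ and
$[\theta(t)]$ are finite and continuous in $t$, with $[u(0)]\le a$ and
$[\theta(0)]\le b$. Apply $\na\Delta_j$ to \eqref{lin}. Since $u=\PP u$,
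\begin{align*}
(\p_t+v\cdot\na+\lambda)\na\Delta_j\theta
&= v\cdot\na(\na\Delta_j\theta)-\na\Delta_j(v\cdot\na\theta),\\
(\p_t+v\cdot\na+\nu)\na\Delta_j u
&= v\cdot\na(\na\Delta_j\PP u)-\na\Delta_j\PP(v\cdot\na u)
+\na\Delta_j\PP(\theta\ee).
\end{align*}
Integrate along the flow of $v$, take the supremum in $x$ and sum in $j$.
Proposition \ref{comm} and Lemma \ref{facts}(2) give
\begin{align}
e^{\lambda t}[\theta(t)]
&\le b + C_0\int_0^t e^{\lambda s}\,a\,[\theta(s)]\,ds, \label{ith}\\
e^{\nu t}[u(t)]
&\le a + C_0\int_0^t e^{\nu s}\big(a\,[u(s)]+[\theta(s)]\big)\,ds. \label{iu}
\end{align}
Because $C_0a\le\lambda$, Gronwall's inequality turns \eqref{ith} into
$[\theta(t)]\le b$. By \eqref{ab} and \eqref{iu}, the function
$h(t)=e^{\nu t}([u(t)]-a)$ then satisfies $h(t)\le\frac\nu2\int_0^t h(s)\,ds$.
Hence $h\le0$, and \eqref{inv} is proved.

\vskip .1in
{\bf Step 3. Contraction in $L^2$}. Let $\mathcal X$ be the set of
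$f\in C([0,\infty);L^2)$ for which $\|f(t)\|_{L^2}+\|\na f(t)\|_{L^\infty}$ is
bounded in $t$. Such functions are bounded in $(x,t)$. Set
$$
M=a+b, \qquad \gamma=1+2M^2, \qquad
\|f\|_*=\sup_{t\ge0}e^{-\gamma t}\|f(t)\|_{L^2}.
$$
Suppose that $U,\widetilde U\in\mathcal X$ solve \eqref{lin} with drifts
$v,\widetilde v\in\mathcal X$, and that $\|\na U(t)\|_{L^\infty}\le M$ for all
$t$. We claim that $W=\widetilde U-U$ satisfies
\begin{equation}\label{contr}
\|W\|_*\le\|W(0)\|_{L^2}+\tfrac12\,\|\widetilde v-v\|_*.
\end{equation}
By \eqref{lin}, $\p_tW\in L^\infty([0,\infty);L^2)$, so we may pair the equation
for $W$ with $W$. The projection $\PP$ drops out, and the advection terms are
$\widetilde v\cdot\na W+(\widetilde v-v)\cdot\na U$. The first contributes
nothing, since $\widetilde v\,|W|^2$ and its divergence are both integrable.
Discarding the damping terms, we get
$$
\frac{d}{dt}\|W\|_{L^2}^2
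\le\|W\|_{L^2}^2+2M\|\widetilde v-v\|_{L^2}\|W\|_{L^2}
\le2\|W\|_{L^2}^2+M^2e^{2\gamma t}\|\widetilde v-v\|_*^2.
$$
As $2\gamma-2=4M^2$, integration in time gives
$$
\|W(t)\|_{L^2}^2\le e^{2t}\|W(0)\|_{L^2}^2
+\tfrac14\,e^{2\gamma t}\|\widetilde v-v\|_*^2,
$$
which implies \eqref{contr}.

\vskip .1in
{\bf Step 4. Passage to the limit}. By \eqref{energy} and \eqref{inv}, Step 3
applies to consecutive iterates. The numbers $d_n=\|U^{n+1}-U^n\|_*$ thus satisfy
$d_n\le2^{1-n}+\frac12d_{n-1}$ for $n\ge1$, so $d_n\le(d_0+2n)2^{-n}$. Therefore
$U^n$ converges in $C([0,T];L^2)$, for every $T$, to some $U=(u,\theta)$ with
$U(0)=U_0$ and $\na\cdot u=0$. The limit inherits \eqref{energy} and, by
Lemma \ref{facts}(3), also \eqref{inv}. This gives \eqref{class} and
\eqref{bounds}.

The terms $u^{n-1}\cdot\na U^n=\na\cdot(u^{n-1}\otimes U^n)$ converge to
$u\cdot\na U$ as distributions. They are bounded in $L^2(\R^2\times(0,T))$, so
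they converge weakly in that space, on which $\PP$ is bounded. Hence $U$ solves
\eqref{lin} with $v=u$. This is \eqref{db} with
$\na p=\QQ(\theta\ee-u\cdot\na u)$.

\vskip .1in
{\bf Step 5. Uniqueness}. Let $\widetilde U=(\widetilde u,\widetilde\theta)$ be
any solution of \eqref{db} in the class \eqref{class} with data $U_0$. Then
$\widetilde u\cdot\na\widetilde U\in L^\infty([0,\infty);L^2)$. Test the velocity
equation against divergence-free fields in $C_c^\infty$, which are dense in
$\PP L^2$. This shows that $\widetilde U$ solves \eqref{lin} with drift
$\widetilde u$. In particular it is Lipschitz in time with values in $L^2$, and
so belongs to $\mathcal X$. Now \eqref{contr} gives
$\|\widetilde U-U\|_*\le\frac12\|\widetilde U-U\|_*<\infty$, and thus
$\widetilde U=U$.
\end{proof}

\vskip .3in
\appendix
\section{Functional spaces} \label{spaces}

Fix a Schwartz function $\Phi$ whose Fourier transform is supported in
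$\{1/2\le|\xi|\le2\}$ and satisfies
$\sum_{j\in\mathbb{Z}}\widehat\Phi(2^{-j}\xi)=1$ for $\xi\ne0$. The homogeneous
dyadic block $\Delta_j$ is the Fourier multiplier with symbol
$\widehat\Phi(2^{-j}\xi)$, and
$$
\|g\|_{\mathring{B}^s_{\infty,1}}
=\sum_{j\in\mathbb{Z}}2^{js}\|\Delta_jg\|_{L^\infty}.
$$

Suppose that $g\in L^2$ and that $\widehat g$ is supported in
$\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Let the symbol $m$ be smooth away from the origin
and homogeneous of degree $\sigma$. Bernstein's inequalities state that
$$
\|g\|_{L^\infty}\le C\,2^k\|g\|_{L^2}, \qquad
\|m(D)g\|_{L^\infty}\le C_m\,2^{k\sigma}\|g\|_{L^\infty}.
$$
The first is the Cauchy--Schwarz inequality in $\xi$. The second follows from
scaling and Young's inequality, once $m$ is cut off smoothly to an annulus. In
particular, for $f\in L^2$,
\begin{equation}\label{bern}
2^k\|\Delta_kf\|_{L^\infty}+2^{-k}\|\na^2\Delta_kf\|_{L^\infty}
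\le C\,\|\na\Delta_kf\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{facts}
For $f\in L^2(\R^2)$, the quantity $[f]=\|\na f\|_{\B}$ has the following
properties.
\begin{enumerate}
\item $\|\na f\|_{L^\infty}\le[f]\le C\|f\|_{H^3}$.
\item $[\PP f]\le C[f]$ if $f$ is a vector field, and
$[\rho*f]\le\|\rho\|_{L^1}[f]$ for $\rho\in L^1$.
\item If $f_n\to f$ in $L^2$, then $[f]\le\liminf_{n}[f_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\sum_k\Delta_kf$ converges to $f$ in $L^2$, which gives the first
inequality in (1). By Bernstein's inequalities,
$$
2^k\|\Delta_kf\|_{L^\infty}+\|\na\Delta_kf\|_{L^\infty}
\le C\,2^{2k}\|\Delta_kf\|_{L^2}\le C\min\{2^{2k},2^{-k}\}\,\|f\|_{H^3}.
$$
This gives the second inequality, and shows that the series converges uniformly
when $f\in H^3$. The bounds in (2) hold block by block, by Bernstein's inequality
with $\sigma=0$ and by Young's inequality. Finally, each $\na\Delta_k$ is bounded
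from $L^2$ to $L^\infty$, so (3) follows from Fatou's lemma for series.
\end{proof}

\vskip .3in
\begin{thebibliography}{99}

\bibitem{ACWX} D. Adhikari, C. Cao, J. Wu and X. Xu, Small global solutions to
the damped two-dimensional Boussinesq equations, {\it J. Differential Equations}
{\bf 256} (2014), 3594--3613; arXiv:1308.1723.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and
Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Co} P. Constantin, Local formulas for the hydrodynamic pressure and
applications, arXiv:1309.5789.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation, {\it Comm. Math. Phys.}
{\bf 165} (1994), 207--209.

\bibitem{Do} J. R. Dorronsoro, Mean oscillation and Besov spaces, {\it Canad.
Math. Bull.} {\bf 28} (1985), 474--480.

\bibitem{GLY} Z. Guo, J. Li and Z. Yin, Local well-posedness of the
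incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the
Navier--Stokes equations, {\it J. Funct. Anal.} {\bf 276} (2019), 2821--2830;
arXiv:1612.01068.

\bibitem{Is} P. Isett, Regularity in time along the coarse scale flow for the
incompressible Euler equations, arXiv:1307.0565.

\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, {\it Arch. Rational Mech. Anal.} {\bf 58} (1975), 181--205.

\bibitem{LWZ} J. Li, X. Wu and W. Zhu, Global smooth solutions of the damped
Boussinesq equations with a class of large initial data, arXiv:1909.08360.

\bibitem{Ma} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, 1984.

\bibitem{PP} H. C. Pak and Y. J. Park, Existence of solution for the Euler
equations in a critical Besov space $B^1_{\infty,1}(\mathbb{R}^n)$, {\it Comm.
Partial Differential Equations} {\bf 29} (2004), 1149--1166.

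\bibitem{Wan} R. Wan, Global well-posedness of strong solutions to the 2D damped
Boussinesq and MHD equations with large velocity, {\it Commun. Math. Sci.}
{\bf 15} (2017), 1617--1626.

\bibitem{WXY} J. Wu, X. Xu and Z. Ye, Global smooth solutions to the
$n$-dimensional damped models of incompressible fluid mechanics with small initial
datum, {\it J. Nonlinear Sci.} {\bf 25} (2015), 157--192.

\bibitem{ZY} Q. Zhang and K. Yan, Commutator estimates and their applications to
the transport-type equations, arXiv:2605.05654.

\end{thebibliography}

\end{document}
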